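\documentclass[runningheads]{llncs}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\begin{document}

\mainmatter

\title{A Short Proof for a Family of Quadratic Quadrinomial APN Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof that the quadrinomials of
Bracken, Byrne, Markin and McGuire are APN on $GF(2^{3k})$, $(k,3)=1$.
\end{abstract}

\section{Introduction}

Let $L$ be a finite field of characteristic 2. One calls $f:L\longrightarrow L$
\emph{almost perfect nonlinear} (APN) if, for each nonzero $q\in L$, the map
$$x\mapsto f(x+q)+f(x)$$
takes no value more than twice. The notion comes from Nyberg's work on
differential cryptanalysis \cite{N}. It is unaffected by composing $f$, on
either side, with an additive permutation of $L$.

The first APN functions inequivalent to power mappings were found by Edel,
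Kyureghyan and Pott \cite{EKP}, and Budaghyan, Carlet, Felke and Leander
\cite{BCFL} gave an infinite family of APN binomials on $GF(2^{3k})$. Bracken,
Byrne, Markin and McGuire \cite{BBMM,BBMM2} extended these binomials to the
quadrinomials
\begin{equation}\label{eqf}
F(x)=u^{2^k}x^{2^{-k}+2^{k+s}}+ux^{2^{s}+1}+vx^{2^{-k}+1}+wu^{2^k+1}x^{2^{k+s}+2^s}.
\end{equation}
Their proof applies two auxiliary linearized polynomials to the derivative of
$F$, expands and factors the results, and eliminates a term between them. The
coefficients met along the way are shown to be nonzero by several arguments
about seventh powers. Bierbrauer later gave a brief construction of the
binomials \cite{B1}, and short proofs for various PN and APN families
\cite{B2}. (We have seen only the abstracts of these two papers, and make no
detailed comparison with them.)

The work closest to our approach is recent. G\"olo\u{g}lu and K\"olsch
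\cite{GK} proved that a family of trivariate functions on $K^3$, $K=GF(2^k)$,
is APN. Their proof rests on an earlier theorem of theirs about bijections of
the projective plane and, for odd $k$, on twisted polynomial rings and a field
extension. Ma, Liu and Huang \cite[Lemma 1]{MLH}, who classify these functions
and quote their APN property from \cite{GK}, observed that they can be written
as cross products $x\times Hx$, where $H$ is a semilinear map with no invariant
line or plane. The map $T$ used below is of a kind that occurs in
\cite[Proposition 3]{MLH}, where invariant subspaces are excluded by a
criterion of Dempwolff. In our notation this cross product form accounts for
the case $v=w=0$.

In this paper we prove the theorem of \cite{BBMM} for all $v$ and $w$ at once.
Two traces of the derivative form a $2\times2$ linear system with determinant
$1+vw$, and this system takes the place of the whole elimination. Seventh
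powers, an idea we retain from \cite{BBMM}, are needed only once, to exclude
invariant lines and planes together. The determinant in the proof is the
classical one of Moore \cite{M}, and the step that produces the linear system
is a form of Cartan's lemma in exterior algebra. The proof depends on none of
the results cited above.

Section 2 contains the proof. In Section 3 we describe what happens in the
excluded case $vw=1$.

\section{The APN Property}

From now on $L=GF(2^{3k})$, regarded as a three-dimensional vector space over
$K=GF(2^k)$. We write $x'=x^{2^k}$ and $x''=x^{2^{2k}}=x^{2^{-k}}$, so that the
trace from $L$ to $K$ is $\mathrm{Tr}(x)=x+x'+x''$. For $a,b,c\in L$ put
$$[a,b]=ab'+a'b,\qquad
D(a,b,c)=\det\begin{pmatrix}a&a'&a''\\ b&b'&b''\\ c&c'&c''\end{pmatrix}.$$
Both expressions are $K$-linear in each argument, vanish when two arguments are
equal, and (the characteristic being 2) are symmetric. Expansion along the last
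row gives
\begin{equation}\label{eqD}
D(a,b,c)=\mathrm{Tr}\big(c''[a,b]\big).
\end{equation}
Moreover $D$ is nonzero on every basis of $L$ over $K$. Otherwise a relation
among the columns would give a nonzero polynomial
$c_0z+c_1z^{2^k}+c_2z^{2^{2k}}$ vanishing on that basis, and therefore at all
$2^{3k}$ points of $L$.

As in \cite{BBMM2}, we write the hypothesis $v\neq w^{-1}$ of \cite{BBMM} as
$vw\neq1$, which allows $w=0$.

\begin{theorem}[Bracken, Byrne, Markin, McGuire]\label{thmain}
Suppose that the positive integers $s,k$ satisfy $3\mid k+s$ and
$(s,3k)=(3,k)=1$. For every primitive element $u$ of $L$ and all $v,w\in K$
with $vw\neq1$, the function $F$ in \emph{(\ref{eqf})} is APN on $L$.
\end{theorem}

\noindent Proof:

Define $Tx=ux^{2^{k+s}}$. This is an additive permutation of $L$, and
$T(\alpha x)=\alpha^{2^s}Tx$ for $\alpha\in K$. Substituting $x'$ for $x$ in
(\ref{eqf}) gives, term by term,
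\begin{equation}\label{eqG}
G(x):=F(x')=x(Tx)'+x'(Tx)+vxx'+w(Tx)(Tx)'.
\end{equation}
It suffices to prove that $G$ is APN. Fix $q\neq0$. The map
$\Delta(x)=G(x+q)+G(x)+G(q)$ is
$$\Delta(x)=[x,Tq]+[q,Tx]+v[x,q]+w[Tx,Tq].$$
It is additive in $x$, so we need only show that its kernel lies in $\{0,q\}$.

\medskip

First we show that \emph{$q,Tq,T^2q$ is a basis of $L$ over $K$.} If not, then
either $Tq\in Kq$, or $T^2q$ lies in the plane $Kq+KTq$. In both cases $T$ maps
$P=Kq+KTq$ into itself, and so permutes the $m$ nonzero elements of $P$, where
$m=2^k-1$ or $m=2^{2k}-1$. The product $\pi$ of these elements therefore
satisfies
$$\pi=u^m\pi^{2^{k+s}}.$$
As $7\mid 2^{k+s}-1$, this makes $u^m$ a seventh power. Since $u$ is primitive
and $7\mid 2^{3k}-1$, we get $7\mid m$, which is false because $3\nmid k$.

It follows that the $K$-linear form $\ell(z)=D(q,Tq,z)$ has $\ell(T^2q)\neq0$
and has kernel $Kq+KTq$. In particular $[q,Tq]\neq0$, by (\ref{eqD}).

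\medskip

Now suppose that $\Delta(x)=0$. Multiply by $q''$ or by $(Tq)''$ and take the
trace. By (\ref{eqD}) we obtain four determinants each time, two of which have
a repeated row. What remains is
\begin{align*}
0&=\mathrm{Tr}\big(q''\Delta(x)\big)=\ell(x)+w\,\ell(Tx),\\
0&=\mathrm{Tr}\big((Tq)''\Delta(x)\big)=v\,\ell(x)+\ell(Tx).
\end{align*}
Since $vw\neq1$, we have $\ell(x)=\ell(Tx)=0$. From $\ell(x)=0$ we may write
$x=\alpha q+\beta Tq$ with $\alpha,\beta\in K$. Then
$0=\ell(Tx)=\beta^{2^s}\ell(T^2q)$, so $\beta=0$. Finally,
$$0=\Delta(\alpha q)=(\alpha+\alpha^{2^s})[q,Tq].$$
Thus $\alpha^{2^s}=\alpha$, and $(s,k)=1$ leaves only $\alpha\in\{0,1\}$, that
is, $x\in\{0,q\}$. \qed

\medskip

The formula for $T$ played no part after (\ref{eqG}), except in excluding
invariant lines and planes. So whenever $(s,k)=1$ and $vw\neq1$, the same
argument shows that the right side of (\ref{eqG}) is APN for every additive
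permutation $T$ of $L$ that satisfies $T(\alpha x)=\alpha^{2^s}Tx$ for
$\alpha\in K$ and leaves no line or plane invariant.

\section{The Case $vw=1$}

Keep the other hypotheses of Theorem \ref{thmain}, but let $vw=1$. Then
(\ref{eqG}) factors as
$$G(x)=v\,(x+wTx)^{2^k+1}.$$
The additive map $x\mapsto x+wTx$ is a permutation of $L$, because $x$ and $Tx$
are independent over $K$ for $x\neq0$. Hence $F$ is obtained from $x^{2^k+1}$
by composing with additive permutations. For this power function the map
$\Delta$ is $x\mapsto[x,q]$, whose kernel is $Kq$. So $F$ is APN in this case
only when $k=1$, and for $k>1$ the condition $vw\neq1$ is necessary as well as
sufficient.

\begin{thebibliography}{99}

\bibitem{B1} J.~Bierbrauer, A family of crooked functions,
\emph{Des. Codes Cryptogr.} 50 (2009), 235--241.

\bibitem{B2} J.~Bierbrauer, New semifields, PN and APN functions,
\emph{Des. Codes Cryptogr.} 54 (2010), 189--200.

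\bibitem{BBMM} C.~Bracken, E.~Byrne, N.~Markin, G.~McGuire, An infinite family
of quadratic quadrinomial APN functions, arXiv:0707.1223 (2007).

\bibitem{BBMM2} C.~Bracken, E.~Byrne, N.~Markin, G.~McGuire, A few more
quadratic APN functions, \emph{Cryptogr. Commun.} 3 (2011), 43--53;
arXiv:0804.4799.

\bibitem{BCFL} L.~Budaghyan, C.~Carlet, P.~Felke, G.~Leander, An infinite class
of quadratic APN functions which are not equivalent to power mappings,
\emph{Proceedings of ISIT 2006}, Seattle.

\bibitem{EKP} Y.~Edel, G.~Kyureghyan, A.~Pott, A new APN function which is not
equivalent to a power mapping, \emph{IEEE Trans. Inform. Theory} 52 (2006),
744--747.

\bibitem{GK} F.~G\"olo\u{g}lu, L.~K\"olsch, Triprojective almost perfect
nonlinear permutations and functions, arXiv:2605.17545 (2026).

\bibitem{MLH} J.~Ma, Y.~Liu, Q.~Huang, CCZ-equivalence and enumeration of
triprojective APN functions, arXiv:2608.11939 (2026).

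\bibitem{M} E.~H.~Moore, A two-fold generalization of Fermat's theorem,
\emph{Bull. Amer. Math. Soc.} 2 (1896), 189--199.

\bibitem{N} K.~Nyberg, Differentially uniform mappings for cryptography,
\emph{Advances in Cryptology -- EUROCRYPT '93}, LNCS 765, Springer (1994),
55--64.

\end{thebibliography}

\end{document}
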